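\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\DeclareMathOperator{\inter}{int}
\def\K{\mathcal{K}}
\def\R{\mathbb{R}}
\def\vol{\mathrm{vol}}
\newcommand{\dlat}{\mathrm{d}}

\numberwithin{equation}{section}

\begin{document}
\title[The Rogers-Shephard inequality for general measures]
{A short proof of the Rogers-Shephard inequality for general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof of the Rogers-Shephard inequality for
measures with radially decreasing densities, together with its equality
case. The argument uses neither the Brunn-Minkowski inequality nor the
classical Rogers-Shephard theorem. The only theorem from convexity that it
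needs is that a convex body is the convex hull of its extreme points.
\end{abstract}

\maketitle

\section{Introduction and main result}

We write $\K^n$ for the family of convex bodies in $\R^n$, that is, of
compact convex sets having interior points. The Lebesgue measure of a set
$M\subset\R^n$ is $\vol(M)$, its interior is $\inter M$, and its
characteristic function is $\chi_{_M}$. A point of $K\in\K^n$ is
\emph{extreme} if it does not lie strictly between two distinct points of
$K$. By Minkowski's theorem \cite[Corollary~1.4.5]{Sch}, $K$ is the convex
hull of its extreme points.

The difference body $K-K=\{a-b:\,a,b\in K\}$ is a convex body which is
symmetric about the origin. Rogers and Shephard \cite{RS} determined how
large its volume can be.

\begin{thm}[The Rogers-Shephard inequality]\label{t:RS}
Every $K\in\K^n$ satisfies
\[
\vol(K-K)\leq\binom{2n}{n}\vol(K),
\]
and the bodies giving equality are precisely the simplices.
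\end{thm}

Alonso-Guti\'errez, Hern\'andez Cifre, Roysdon, Yepes Nicol\'as and
Zvavitch \cite{AHRYZ} extended this result to measures $\mu$ that are not
translation invariant. In their version, the role of $\vol(K)$ is played by
the \emph{translated-average}
\[
\overline{\mu}(K)=\frac{1}{\vol(K)}\int_K\mu(K-y)\,\dlat y.
\]
Call $\phi:\R^n\longrightarrow[0,\infty)$ \emph{radially decreasing} when
$\phi(tx)\geq\phi(x)$ for all $x\in\R^n$ and $0\leq t\leq1$; in particular,
$\phi\leq\phi(0)$. Our purpose is to give a simpler proof of their main
theorem, \cite[Theorem~1.1]{AHRYZ}.

\begin{theorem}\label{t:main}
Suppose that $K\in\K^n$ and that the measure $\mu$ on $\R^n$ has a radially
decreasing density $\phi:\R^n\longrightarrow[0,\infty)$. Then
\begin{equation}\label{e:main}
\mu(K-K)\leq
\binom{2n}{n}\min\bigl\{\overline{\mu}(K),\overline{\mu}(-K)\bigr\}.
\end{equation}
When $\phi\not\equiv0$ is continuous at the origin, \eqref{e:main} is an
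equality if and only if $K$ is a simplex and the restriction of $\mu$ to
$K-K$ is a constant multiple of the Lebesgue measure.
\end{theorem}

The condition $\phi\not\equiv0$ is implicit in \cite{AHRYZ}, since for the
zero measure every body gives equality.

The proof in \cite{AHRYZ}, like Chakerian's proof of Theorem~\ref{t:RS}
(see \cite{Ch}, or the recent account in \cite[Section~2.3]{LW}), follows
\cite{RS} in integrating the covariogram
$x\mapsto\vol\bigl(K\cap(x+K)\bigr)$. It bounds this function by means of
the Brunn-Minkowski inequality, passes to polar coordinates, and applies on
each ray an integral inequality which is proved by differentiation
\cite[Lemma~2.1]{AHRYZ}. Roysdon's generalization \cite{Ro} has the same
structure. The recent solution of Godbersen's conjecture \cite{KM,FKMW}
provides a different route to Theorem~\ref{t:RS}, but it relies on mixed
volumes and concerns only the Lebesgue measure.

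For the equality case, \cite{AHRYZ} appeals to that of Theorem~\ref{t:RS}.
This is the hardest ingredient. It rests on the fact that a convex body
which meets its translates in homothetic copies of itself is a simplex
\cite[Lemma~4]{RS}. Rogers and Shephard prove this in two stages, showing
first that the body is a polytope and then that the polytope is a simplex
(compare \cite[Section~4.2]{AP}). We refer to \cite{So} for the further
literature on this characterization and on Choquet simplices.

In the proof below, the Brunn-Minkowski inequality is replaced by the
inclusion \eqref{e:inclusion}. The polar coordinates and the
one-dimensional lemma are replaced by the change of variable
\eqref{e:scaling}. The characterization of simplices is proved directly in
Lemma~\ref{l:simplex}, by exchanging one vector for another, with no
reduction to polytopes and no use of exposed points or facets. In
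particular, Theorem~\ref{t:RS} and its equality case are obtained rather
than assumed.

Several of the ingredients are known. The inclusion \eqref{e:inclusion} is
a classical observation; see e.g.~\cite[Section~3.1]{LW}. Integration over
superlevel sets is used for quasi-concave densities in
\cite[Proposition~3.1]{AHRYZ}, and for the volume in \cite[Section~5]{AP}.
The statement of Lemma~\ref{l:simplex} is due to Rogers and Shephard. In
its proof we split an affine dependence as in Radon's theorem, and the set
$B$ is suggested by the complementary faces of Choquet simplices studied by
Alfsen \cite{Al}. What we contribute is the short derivation of the lemma,
and the way in which these pieces are combined.

Section~\ref{s:proof} contains the complete proof of Theorem~\ref{t:main}.
In Section~\ref{s:remark} we record what the same argument gives under
weaker assumptions on the measure.

\section{The inequality and its equality case for radially decreasing
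densities}\label{s:proof}

We begin with the auxiliary result that will identify the extremal bodies.

\begin{lemma}\label{l:simplex}
Let $K\in\K^n$. Suppose that for every $x\in\inter(K-K)$ there exist
$t\in[0,1)$ and $a\in K$ such that
\[
K\cap(x+K)=(1-t)K+ta.
\]
Then $K$ is a simplex.
\end{lemma}

\begin{proof}
By Minkowski's theorem, it suffices to show that the extreme points of $K$
are affinely independent. Suppose they are not. Separating the positive and
the negative coefficients of an affine dependence, we find a point
\begin{equation}\label{e:radon}
p=\sum_{i=1}^k\lambda_iv_i=\sum_{j=1}^m\nu_jw_j,
\end{equation}
where $v_1,\dots,v_k,w_1,\dots,w_m$ are distinct extreme points and both
sums are convex combinations with positive coefficients. The hypothesis is
invariant under translations of $K$, so we may assume that $v_1=0$.

If $y\in K$ and $0<\alpha<1$, then $-\alpha y\in\inter(K-K)$, and so
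$K\cap(K-\alpha y)$ has the form $(1-t)K+ta$. This set contains the extreme
point $0$, which forces $ta=0$. Thus
\begin{equation}\label{e:dilate}
K\cap(K-\alpha y)=rK\quad\text{for some } r>0.
\end{equation}

We claim that the set
\[
B=\{y\in K:\,sy\notin K\text{ for all }s>1\}
\]
is convex. Otherwise, some convex combination of two points $y,z\in B$
remains in $K$ after multiplication by a factor greater than $1$. Since
$0\in K$, the factor may be taken as close to $1$ as we wish, and we get
\[
\alpha y+\beta z\in K\quad\text{with}\quad
\alpha,\beta\in(0,1),\quad\alpha+\beta>1.
\]
By \eqref{e:dilate} we have $\beta z\in rK$, and hence $\beta\leq r$,
because $z\in B$. Now we can exchange $z$ for $y$:
\[
\beta y\in\beta K\subset rK\subset K-\alpha y.
\]
So $(\alpha+\beta)y\in K$, contrary to $y\in B$. This proves the claim.

Each $w_j$ is a non-zero extreme point, and therefore lies in $B$. Hence
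$p\in B$, by the second sum in \eqref{e:radon}. However, the first sum
shows that $p\in(1-\lambda_1)K$, and thus $(1+\lambda_1)p\in K$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $D=K-K$, let $\|\cdot\|$ be the norm whose unit ball is $D$, and set
\[
g(x)=\frac{\vol\bigl(K\cap(x+K)\bigr)}{\vol(K)}
=\frac{1}{\vol(K)}\int_K\chi_{_K}(y-x)\,\dlat y.
\]
This function is even, vanishes outside $D$, and does not change when $K$
is replaced by $-K$. Hence Fubini's theorem gives
$\overline{\mu}(K)=\overline{\mu}(-K)=\int_Dg\,\dlat\mu$.

Given $x\in D$, write $x=t(a-b)$ with $t=\|x\|$ and $a,b\in K$. By
convexity,
\begin{equation}\label{e:inclusion}
(1-t)K+ta=x+(1-t)K+tb\subset K\cap(x+K),
\end{equation}
and so $g(x)\geq\bigl(1-\|x\|\bigr)^n$. Moreover, since $\phi$ is radially
decreasing,
\begin{equation}\label{e:scaling}
\mu(tD)=t^n\int_D\phi(tx)\,\dlat x\geq t^n\mu(D)
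\quad\text{for all } t\in(0,1].
\end{equation}
Writing $\bigl(1-\|x\|\bigr)^n=\int_{\|x\|}^1n(1-t)^{n-1}\,\dlat t$ and
using Fubini's theorem again, we obtain
\begin{equation}\label{e:chain}
\begin{split}
\overline{\mu}(\pm K)=\int_Dg\,\dlat\mu
&\geq\int_D\bigl(1-\|x\|\bigr)^n\,\dlat\mu(x)
 =\int_0^1n(1-t)^{n-1}\mu(tD)\,\dlat t\\
&\geq\mu(D)\int_0^1n(1-t)^{n-1}t^n\,\dlat t=\binom{2n}{n}^{-1}\mu(D).
\end{split}
\end{equation}
This is \eqref{e:main}.

\smallskip

Now let $\phi\not\equiv0$ be continuous at the origin, and suppose that
equality holds in \eqref{e:main}. Then both inequalities in \eqref{e:chain}
are equalities. From the second one and \eqref{e:scaling},
\[
\int_D\phi(tx)\,\dlat x=\int_D\phi(x)\,\dlat x
\quad\text{for almost every } t\in(0,1).
\]
Letting $t\to0$ along such values gives
$\phi(0)\vol(D)=\int_D\phi(x)\,\dlat x$. As $\phi\leq\phi(0)$, it follows
that $\phi=\phi(0)>0$ almost everywhere on $D$, which is the assertion
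about $\mu$.

Equality in the first one now says that $g(x)=\bigl(1-\|x\|\bigr)^n$ for
almost every $x\in D$. This extends to every $x\in D$, because $g$ is
continuous (by the continuity of translations in $L^1$). Thus, for
$\|x\|<1$, the two sides of the inclusion \eqref{e:inclusion} are convex
bodies of the same volume, and so they coincide. By Lemma~\ref{l:simplex},
$K$ is a simplex.

\smallskip

Conversely, let $K$ be a simplex and let $\mu$ be a multiple of the
Lebesgue measure on $D$. Then \eqref{e:scaling} is an equality, and it only
remains to check that $g(x)\leq\bigl(1-\|x\|\bigr)^n$ on $D$. This
statement is affinely invariant, so we may work in the hyperplane
$\sum_iy_i=1$ of $\R^{n+1}$ and take
\[
K=\Bigl\{y\in[0,\infty)^{n+1}:\,\sum_iy_i=1\Bigr\}.
\]
Split $x\in D$ coordinatewise into its positive and negative parts,
$x=x^+-x^-$, and put $s=\sum_ix_i^+=\sum_ix_i^-\in[0,1]$. Then
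$x^+,x^-\in sK$, whence $\|x\|\leq s$, and
\[
K\cap(x+K)=\bigl\{y\in K:\,y_i\geq x_i^+\text{ for all }i\bigr\}
=x^++(1-s)K.
\]
Therefore $g(x)=(1-s)^n\leq\bigl(1-\|x\|\bigr)^n$, as required.
\end{proof}

\section{A remark on the assumptions on the measure}\label{s:remark}

The density enters \eqref{e:chain} only through \eqref{e:scaling}. Hence
\eqref{e:main} holds for every locally finite Borel measure such that
\[
\mu\bigl(t(K-K)\bigr)\geq t^n\mu(K-K)\quad\text{for all } t\in(0,1).
\]
The proof also shows that the two terms of the minimum in \eqref{e:main}
are always equal.

For the equality case, suppose that $\phi$ is radially decreasing and
positive almost everywhere on $K-K$, but possibly discontinuous at the
origin. By the argument above, the first inequality in \eqref{e:chain} is
an equality exactly when $K$ is a simplex. So, for such densities, equality
holds in \eqref{e:main} if and only if $K$ is a simplex and
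$\mu\bigl(t(K-K)\bigr)=t^n\mu(K-K)$ for almost every $t\in(0,1)$.

\end{document}
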